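\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defini}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem*{main}{Main Theorem}
\newtheorem*{remA}{Remark A}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\pdiv}{div}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Preg}{\Pi_{\mathrm{reg}}}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\title{\sc A Parametrix Proof of the Complete Low Frequency Asymptotics
for Generalized Maxwell Equations in Nonsmooth Exterior Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pauly proved that near frequency zero the solution operator of the exterior
time-harmonic Maxwell problem equals, to any order, a static Neumann series plus
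corrections of finite rank. We give a short proof. Cut-off operators commuting with
the exterior derivative yield a parametrix whose error is of the order of the frequency.
A geometric series then reduces the problem to the whole space, where the Radon transform
makes it one-dimensional. The corrections are obtained in closed form,
under weaker assumptions on the weights and the medium.

\medskip\noindent
{\bf AMS MSC-Classifications} 35Q60, 78A25, 78A30
\end{abstract}

\tableofcontents

\section{Introduction and main results}

Our subject is the behavior, as $\omega\to0$ in the closed upper half plane,
of the solution operator $\cL_\omega:f\mapsto u$ of the Maxwell system
\begin{equation}\label{max}
(M+\mathrm i\omega\Lambda)u=f,\qquad
M=\begin{bmatrix}0&\pdiv\\ \rot&0\end{bmatrix},\qquad
\Lambda=\begin{bmatrix}\varepsilon&0\\0&\mu\end{bmatrix},
\end{equation}
in an exterior domain $\Omega\subset\R^N$ with perfectly conducting boundary.
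Here $u=(E,H)$ and $f$ are \emph{fields}, i.e.\ pairs of a $q$-form and a $(q+1)$-form,
$\rot$ is the exterior derivative and $-\pdiv$ its formal adjoint.

We put $r=|x|$ and write $L^2_s$ for the space with norm $\|u\|_s=\|(1+r^2)^{s/2}u\|_{L^2}$,
over $\Omega$ or $\R^N$ according to context. The bounded operators from $L^2_s$ to $L^2_t$
form $B_{s,t}$. Brackets $\skp\cdot\cdot$ and adjoints refer to the unweighted pairing,
and `locally' includes the boundary. Let $\mathring{\mathbf R}$ be the closure
of the test forms in the graph norm of $\rot$, and $\mathbf D$ the space of $L^2$-forms
with $\pdiv$ in $L^2$. On $\mathring{\mathbf R}\times\mathbf D$ the operator $M$ is
skew-selfadjoint; $\ker M$ and $\ran M$ refer to this realization.
Writing $Mu$ always includes that $u$ lies locally in this domain.
The symbol of $M$ is the symmetric matrix
$$\tilde S(\theta)(E,H)=(\theta\,\lrcorner\,H,\ \theta\wedge E),\qquad\theta\in S^{N-1}.$$
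For $\operatorname{Im}\omega>0$ the solution of \eqref{max} is sought in $L^2$.
For real $\omega\ne0$ it has to be \emph{radiating}: $u\in L^2_t$ for all $t<-1/2$, and
$(\tilde S(x/r)+1)u\in L^2_t$ for some $t>-1/2$.

Convergence to a static solution was studied, among others, by Picard \cite{Pi84},
Pauly \cite{Pa06}, and Osterbrink and Pauly \cite{OP}. Expansions to higher order are known for
Schr\"odinger operators from Jensen and Kato \cite{JK}, and for the Hodge Laplacian from
Strohmaier and Waters \cite{SW}. Weck and Witsch \cite{WW92,WW97} found that in acoustics and
elasticity the static Neumann series must be corrected by finite rank operators built from growing
static solutions. Pauly \cite{Pa08} proved the corresponding theorem for \eqref{max}, and we know
of no other proof in this generality. His argument starts from the low frequency estimates
of \cite{Pa06}, the weighted static theory of \cite{Pa07} and the weighted Hodge--Helmholtz
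decompositions of \cite{PaH}. It proceeds through spaces of regular convergence,
a comparison with Hankel series, and an approximation of the medium by compactly supported
perturbations. The proof below needs none of these.

\medskip\noindent{\bf General Assumptions:}
\begin{itemize}
\item $N\ge3$ is odd and $1\le q\le N-2$.
\item $\Lambda=1+\hat\Lambda$ is measurable, bounded, symmetric and uniformly positive definite,
and $\hat\Lambda=O(r^{-\tau})$ with some $\tau>1$.
\item $\Omega$ has the two properties required in \cite{Pa08}, which hold for Lipschitz domains.

{\sf MLCP:} In every rank, $\mathring{\mathbf R}\cap\mathbf D$ embeds compactly into $L^2_{\rm loc}$.

{\sf SMP:} There is a finite set $\mathsf B\subset\ker M$ of fields with bounded support such that
the regular fields in $L^2$ form exactly $\overline{\ran M}=(\ker M)^\perp$.
Here $f=(f_1,f_2)\in L^2_{\rm loc}$ is called \emph{regular} if $f\perp\mathsf B$, $\pdiv f_1=0$,
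$\rot f_2=0$, and $f_2$ lies locally in $\mathring{\mathbf R}$.
\item We fix an open ball $U\supset\R^N\setminus\Omega$ and a smooth real function $\eta$ which
vanishes near $\R^N\setminus\Omega$ and satisfies $\operatorname{supp}(1-\eta)\subset U$.
\end{itemize}
Every field $Mu$ is regular, and regularity is preserved under $L^2_{\rm loc}$-limits.
The whole space is admissible, with $\mathsf B=\emptyset$.

The expansion has three ingredients.
\begin{enumerate}
\item By the projection theorem, each $f\in L^2$ splits uniquely as $f=\Lambda\Pi f+\Preg f$
with $\Pi f\in\ker M$ and $\Preg f\in\overline{\ran M}$.
\item The static solution $u=\cL_0f$ is determined by $Mu=f$, regularity of $\Lambda u$,
and a normalization at infinity. One puts $\cL=\Lambda\cL_0$. (See Definition \ref{defL}.)
\item The correction operators $\Gamma_j$ are given by an explicit formula in static solutions
of polynomial growth. (See Definition \ref{defG}.)
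\end{enumerate}

\begin{main}
Let $J\in\mathbb N_0$, $s_J:=J+1/2$, $t_J:=\min\{-1/2,\,N/2-J-1\}$, and
$$s>s_J,\qquad t<t_J,\qquad \tau>s_J-t_J.$$
Then there is $\hat\omega>0$ such that for $0<|\omega|\le\hat\omega$, $\operatorname{Im}\omega\ge0$,
all operators in the following formula are well defined in $B_{s,t}$, and
$$\cL_\omega+(-\mathrm i\omega)^{-1}\Pi-\sum_{j=0}^{J-1}(-\mathrm i\omega)^j\cL_0\cL^j\Preg
-\sum_{j=0}^{J-N}(-\mathrm i\omega)^{j+N-1}\Gamma_j=O(|\omega|^J)$$
uniformly in the norm of $B_{s,t}$. The operators $\Gamma_j$ have finite rank.
\end{main}

\begin{remA}
This contains the Main Theorem of \cite{Pa08}. For $J\ge1$ that theorem assumes $s>s_J$,
$t<\min\{-1/2,N/2-J-2\}$ and $\tau>s-t$. For $J=0$ it assumes $s,-t>1/2$ and $\tau>(N+1)/2$.
In both cases our hypotheses follow. Its further assumptions, among them the exclusion of
exceptional weights and the differentiability of $\Lambda$ near infinity, are not needed.
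Remark \ref{same} and Section \ref{tower} verify that our operators are those of \cite{Pa08}.
\end{remA}

Beyond textbook analysis, the proof quotes two facts.
\begin{description}
\item[(F1)] \emph{Poincar\'e's lemma} \cite[Section 3]{CM}. For $k\ge1$ there are bounded operators
$\mathcal H$ from $k$-forms in $L^2(U)$ to $(k-1)$-forms in $H^1(U)$ such that
$\rot\mathcal HE+\mathcal H\rot E=E$ whenever $E,\rot E\in L^2(U)$.
\item[(F2)] \emph{Limiting absorption in the whole space at a fixed frequency}
(classical; see \cite[Section 3]{Pa06} for forms). Let $\Omega=\R^N$, $\Lambda=1$,
$\omega\in\R\setminus\{0\}$ and $f\in L^2_s$ with $s>1/2$. Then \eqref{max} has exactly one radiating
solution, and it is the $L^2_{\rm loc}$-limit of the solutions for $\omega+\mathrm i\delta$
as $\delta\downarrow0$.
\end{description}

Several ideas are borrowed. The design of the parametrix is modelled on Vodev's resolvent
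identity \cite{Vo}, as used at low energy by Christiansen and Datchev \cite{CD}.
Repairing a cut-off by an operator of Bogovski\u\i--Poincar\'e type is standard for the exterior
Stokes problem; see Iwashita \cite{Iw}. Our treatment of the whole space rests on the translation
representation of Lax and Phillips \cite{LP}. Formula \eqref{Gamma} has the shape of the classical
relation between transition and reactance matrices, which Le Ru, Somerville and Augui\'e \cite{LSA}
used for radiative corrections.

\section{The static operators}

Iterated static solutions may grow at infinity, and then they are ambiguous by polynomials.
In odd dimensions a parity condition removes this ambiguity.

\begin{defini}\label{defN}
A field $u\in L^2_{-\tau}$ is `normalized' if, up to an element of $L^2_{-N/2}$, it is a finite sum
of locally bounded fields $h_d$, $d\in\mathbb N_0$, with
\begin{equation}\label{par}
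h_d(\varrho x)=\sgn(\varrho)\,\varrho^d\,h_d(x)\qquad(\varrho\in\R\setminus\{0\},\ x\ne0).
\end{equation}
\end{defini}

The normalized fields form a vector space containing $L^2_{-1}$.
A normalized polynomial is zero. Indeed, no nonzero finite sum of positively homogeneous fields of
degrees $\ge0$ lies in $L^2_{-N/2}$. So the homogeneous parts of the polynomial are the $h_d$,
and they vanish by \eqref{par} with $\varrho=-1$.

\begin{lem}\label{uniq}
If $u$ is normalized, $Mu=0$ and $\Lambda u$ is regular, then $u=0$.
\end{lem}

\begin{proof}
We have $\rot E=0$ and $\pdiv\varepsilon E=0$. In the identity
$$\Delta(\eta E)=\pdiv\rot(\eta E)+\rot\pdiv(\eta\varepsilon E)-\rot\pdiv\big(\eta(\varepsilon-1)E\big)$$
on $\R^N$, the forms $\rot(\eta E)$ and $\pdiv(\eta\varepsilon E)$ are therefore compactly supported
$L^2$-forms, and $\eta(\varepsilon-1)E\in L^2$. Since $|\xi|^{-1}\in L^2_{\rm loc}$, the Fourier
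transform of the right side divided by $|\xi|^2$ lies in $L^2$. Hence $\eta E$ differs from an
$L^2$-form by a harmonic tempered distribution, i.e.\ by a polynomial. The same holds for $\eta H$,
with $\rot$ and $\pdiv$ interchanged. The resulting polynomial field is normalized and thus zero.
So $u\in\ker M$, and $\Lambda u\perp\ker M$ by {\sf SMP}. This gives $\skp{\Lambda u}u=0$.
\end{proof}

By this lemma the objects in the next two definitions are unique.
Their existence will be proved in Section \ref{asym}.

\begin{defini}\label{defL}
$\cL_0f$ is the normalized field $u$ with $Mu=f$ and $\Lambda u$ regular, whenever it exists,
and $\cL:=\Lambda\cL_0$.
\end{defini}

\begin{rem}\label{same}
In \cite{Pa07,Pa08} the iterates $\cL_0\cL^j\Preg f$, $j<J$, are solutions in $L^2_{-\tau}$ of the
same equations, constructed as sums of an $L^2$-field and finitely many cut-off `negative tower forms'.
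These forms are homogeneous polynomials times odd powers of $r$. Those iterates are therefore
normalized, and by Lemma \ref{uniq} they coincide with ours.
\end{rem}

From now on we write
$$\lambda:=-\mathrm i\omega,\qquad n:=\frac{N-1}2,\qquad
\gamma:=\frac{(-1)^{n+1}}{2(2\pi)^{N-1}},\qquad\kappa:=\gamma\lambda^{N-1}.$$
Thus $\operatorname{Re}\lambda\ge0$, and \eqref{max} reads $(M-\lambda\Lambda)u=f$.
For an operator series $X=\sum\lambda^kX_k$ we put $X^\dagger:=\sum(-\lambda)^kX_k^*$.

Since $\tilde S^3=\tilde S$, the matrix $\pi_\theta:=\frac12(\tilde S(\theta)^2+\tilde S(\theta))$
projects onto the eigenspace of $\tilde S(\theta)$ for the eigenvalue $1$, and $\pi_{-\theta}$ onto
that for $-1$. On $\mathfrak h:=\{a\in L^2(S^{N-1}):\tilde Sa=a\}$ we define
$$P_ka(x):=\frac1{k!}\int_{S^{N-1}}(\theta\cdot x)^k\,a(\theta)\,d\theta .$$
These operators have finite rank and satisfy $MP_k=P_{k-1}$, where $P_{-1}:=0$.

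\begin{defini}\label{defG}
For $a\in\mathfrak h$ and $0\le k\le J-N$ the `growing static solutions' $W_ka$ are defined by
$W_{-1}:=0$ and
$$MW_ka=\Lambda W_{k-1}a,\qquad\Lambda W_ka\text{ regular},\qquad W_ka-P_ka\text{ normalized}.$$
With $P=\sum\lambda^kP_k$ and $W=\sum\lambda^kW_k$, the `correction operators' are defined
by the following identities modulo $\lambda^{J-N+1}$:
\begin{equation}\label{Gamma}
\sum_j\lambda^j\Gamma_j=\gamma\,W(1+\kappa T)^{-1}W^\dagger,\qquad
T=W^\dagger\big([M,\eta]-\lambda\eta\hat\Lambda\big)P .
\end{equation}
\end{defini}

The only static existence result we need concerns unweighted data.
It goes back to Picard \cite{Pi81}, and we include the proof.

\begin{lem}\label{inv}
There is a bounded linear operator $Z:\overline{\ran M}\to L^2_{-1}$ with $MZ=1$.
\end{lem}

\begin{proof}
Let $u\in\mathring{\mathbf R}\times\mathbf D$ be orthogonal to $\ker M$, and hence regular.
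Hardy's inequality and the identity $\|\nabla v\|_0^2=\|\rot v\|_0^2+\|\pdiv v\|_0^2$ on $\R^N$,
applied to $\eta E$ and $\eta H$, give
$$\|u\|_{-1}\le c\,\big(\|Mu\|_0+\|u\|_{L^2(\Omega\cap U)}\big).$$
The last term can be dropped. Otherwise there are such fields $u_k$ with $\|u_k\|_{-1}=1$ and
$Mu_k\to0$. By {\sf MLCP} a subsequence converges in $L^2(\Omega\cap U)$, and by the estimate also
in $L^2_{-1}$. Its limit $u\neq0$ is regular and solves $Mu=0$, which contradicts Lemma \ref{uniq}
for $\Lambda=1$. So $Mu\mapsto u$ is bounded on $\ran M$ and extends to the closure.
\end{proof}

\section{Low frequency asymptotics}\label{asym}

The proof has four steps:
\begin{description}
\item[\sf step one:] the expansion in the whole space;
\item[\sf step two:] a formula for $\cL_\omega$ in terms of the whole space operator;
\item[\sf step three:] the same formula for standing waves, which gives the Neumann series;
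\item[\sf step four:] the difference of the two formulas, which gives the corrections.
\end{description}
Decreasing $s$ and increasing $t$ strengthens the claim. So we take $s=s_J+\delta$ and $t=t_J-\delta$
with $\delta>0$ so small that
$$1/2<-t\le s\qquad\text{and}\qquad s-t\le\tau .$$
We put $m:=J-N+1$ and $P:=\sum_{0\le k\le m}\lambda^kP_k$. As $t<-m-N/2$, the operators
$P:\mathfrak h\to L^2_t$ and $P^\dagger:L^2_s\to\mathfrak h$ are bounded.

\subsection{First step}

Let $L_\omega$ and $\Pi_0$ denote $\cL_\omega$ and $\Pi$ for $\Omega=\R^N$ and $\Lambda=1$.

\begin{lem}\label{free}
We have $\lambda L_\omega+\Pi_0=O(\lambda)$ in $B_{b,-b}$ for every $b>1/2$. Moreover, there is
$G=\sum_{j=-1}^J\lambda^jG_j$ with $G_j\in B_{s,t}$ and $G_{-1}=-\Pi_0$ such that
\begin{itemize}
\item[\rm(i)] $L_\omega=G+\kappa PP^\dagger+O(\lambda^J)$ in $B_{s,t}$;
\item[\rm(ii)] $(M-\lambda)G=1-\lambda^{J+1}G_J$ and $G^\dagger=-G$ on $L^2_s$;
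\item[\rm(iii)] $G_jf$ is normalized for all $j$ and all $f\in L^2_s$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Reduction to one dimension.} For a test field $f$ let
$f^\flat(p,\theta):=\pi_\theta\int_{x\cdot\theta=p}f$. For a distribution $e$ on $\R$ put
$$[e]f(x):=-2\gamma\int_{S^{N-1}}\big(e^{(N-1)}*f^\flat\big)(\theta\cdot x,\theta)\,d\theta,$$
with convolution in $p$. Then $M[e]=[e']$, because $\tilde S(\theta)\pi_\theta=\pi_\theta$.
Integrating by parts $n$ times, we get for test fields $f,g$
\begin{equation}\label{form}
\skp{[e]f}g=(2\pi)^{1-N}\skp{e*\partial_p^nf^\flat}{\partial_p^ng^\flat}_{L^2(\R\times S^{N-1})}.
\end{equation}
The Fourier transform of $f^\flat$ in $p$ is $\pi_\theta\hat f(k\theta)$. So for a finite measure $e$
$$[e]f(x)=(2\pi)^{-N}\int_{S^{N-1}}\int_\R \mathrm e^{\mathrm ik\theta\cdot x}\,
\hat e(k)\,\pi_\theta\hat f(k\theta)\,k^{N-1}\,dk\,d\theta .$$
As $N-1$ is even, $[e]$ is the Fourier multiplier
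$\hat e(|\xi|)\pi_{\xi/|\xi|}+\hat e(-|\xi|)\pi_{-\xi/|\xi|}$.
The multiplier of $M$ is $\mathrm i|\xi|(\pi_{\xi/|\xi|}-\pi_{-\xi/|\xi|})$.
For the Dirac measure $\delta_0$ and for $\operatorname{Re}\lambda>0$ we obtain
\begin{equation}\label{res}
[\delta_0]=1-\Pi_0,\qquad[e_\lambda]=L_\omega+\lambda^{-1}\Pi_0,\qquad
e_\lambda(p):=\tfrac12(\sgn p-1)\,\mathrm e^{\lambda p},
\end{equation}
since $\hat e_\lambda(k)=(\mathrm ik-\lambda)^{-1}$. In particular
$\|\partial_p^nf^\flat\|_{L^2}\le c\|f\|_0$ by \eqref{form}.

\emph{A weighted bound.} Let $0\le i\le n$ and $\ell\ge0$, and suppose that $e^{(i)}$ is a function
with $|e^{(i)}(p)|\le|p|^\ell$. Let $f,g$ be supported in $|x|\le R$ and $|x|\le R'$,
where $R,R'\ge1$. Then $f^\flat$ vanishes for $|p|>R$, so for each $\theta$
$$\|\partial_p^{n-i}f^\flat\|_{L^1(\R)}\le(2R)^{i+1/2}\|\partial_p^nf^\flat\|_{L^2(\R)},$$
and likewise for $g$. Inserting $e*\partial_p^nf^\flat=e^{(i)}*\partial_p^{n-i}f^\flat$
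into \eqref{form} gives
$$|\skp{[e]f}g|\le c\,(R+R')^\ell R^{i+1/2}R'^{\,1/2}\|f\|_0\|g\|_0 .$$
By density and summation over dyadic shells, with $c$ independent of $e$,
\begin{equation}\label{bound}
\|[e]\|_{B_{s',t'}}\le c\qquad\text{for }s'>i+\ell+1/2,\quad t'<-\ell-1/2 .
\end{equation}
For $i=\min\{j,n\}$ and $\ell=j-i$ these conditions read $s'>s_j$ and $t'<t_j$.
By (F2), estimates for $L_\omega$ that are uniform in $\operatorname{Re}\lambda>0$ extend to
real $\omega\ne0$. The first assertion is now the case $j=0$, since $|e_\lambda|\le1$.

\emph{Proof of} (i) \emph{and} (ii). For $0\le j\le J$ let $G_j:=[\frac12\sgn(p)\,p^j/j!]$, which lies
in $B_{s,t}$ by \eqref{bound}. We have $MG_0=1-\Pi_0$ and $MG_j=G_{j-1}$ for $j\ge1$, and
\eqref{form} gives $G_j^*=(-1)^{j+1}G_j$ on $L^2_s$. This is (ii).
By Taylor's formula, the remainder
$$\rho(p):=\tfrac12(\sgn p-1)\Big(\mathrm e^{\lambda p}-\sum_{0\le j<J}\frac{(\lambda p)^j}{j!}\Big)$$
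satisfies $|\rho^{(i)}(p)|\le|\lambda|^J|p|^{J-i}$ for $i\le J$. Hence $[\rho]=O(\lambda^J)$ in $B_{s,t}$.
In $[e_\lambda-\rho]$ the terms containing $\sgn p$ give $\sum_{0\le j<J}\lambda^jG_j$.
The other terms are those of order less than $J$ in
$$[-\tfrac12\mathrm e^{\lambda p}]f(x)
=\kappa\int_{S^{N-1}}\int_{\R^N}\mathrm e^{\lambda\theta\cdot(x-y)}\pi_\theta f(y)\,dy\,d\theta,$$
and hence those of order less than $J$ in $\kappa PP^\dagger f$. This proves (i).

\emph{Proof of} (iii). All $G_jf$ lie in $L^2_t\subset L^2_{-\tau}$, and $G_{-1}f\in L^2$.
For $0\le j\le N-2$ we have $t_j>-N/2$, so $G_jf\in L^2_{-N/2}$ by \eqref{bound}.
Now let $d:=j-N+1\ge0$. Then $(1+r)^{d+1}f\in L^1$ because $s>d+1+N/2$, and
$$G_jf(x)=-\frac\gamma{d!}\int_{S^{N-1}}\int_{\R^N}
\sgn\big(\theta\cdot(x-y)\big)\big(\theta\cdot(x-y)\big)^d\,\pi_\theta f(y)\,dy\,d\theta .$$
If we replace the sign by $\sgn(\theta\cdot x)$ and expand the power, we get a finite sum of fields
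of type \eqref{par}. The two signs differ only where $|\theta\cdot x|\le|y|$ and
$|\theta\cdot(x-y)|\le|y|$. These $\theta$ have measure at most $c|y|/|x|$.
So the error is at most $c|x|^{-1}\int|y|^{d+1}|f|$, which belongs to $L^2_{-N/2}$.
\end{proof}

\subsection{Second step}

For forms of rank $\ge1$ on $\R^N$ we set $\chi E:=\eta E+\mathrm d\eta\wedge\mathcal HE$. By (F1),
$$\rot\chi E=\eta\rot E+\mathrm d\eta\wedge(E-\rot\mathcal HE)=\chi\rot E .$$
With the Hodge star, $\tilde\chi:=*^{-1}\chi\,*$ therefore commutes with $\pdiv$ on forms of rank
$\le N-1$. Since $1\le q\le N-2$, we may define
$$\Phi(E,H):=(\chi E,\tilde\chi H),\qquad\Psi(E,H):=(\tilde\chi E,\chi H),\qquad V:=\Psi-\Lambda\Phi .$$
These operators take fields on $\R^N$ to fields on $\Omega$ which vanish near the boundary.
The operators $\Phi,\Psi,\Phi^*,\Psi^*$ are bounded for every weight and do not change a field
outside $U$. There $V$ and $V^*$ act as $-\hat\Lambda$, so
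$$V,V^*\in B_{b,b+\tau}\quad\text{for all }b,\qquad\text{in particular}\quad V,V^*\in B_{t,s}.$$
We have $M\Phi=\Psi M$, and by pairing with test fields also $M\Psi^*=\Phi^*M$. Thus
\begin{align}
(M-\lambda\Lambda)\Phi&=\Psi(M-\lambda)+\lambda V,\label{int1}\\
(M-\lambda)\Psi^*&=\Phi^*(M-\lambda\Lambda)-\lambda V^*.\label{int2}
\end{align}
So the errors caused by the obstacle and by the medium both carry a factor $\lambda$. Let
\begin{align*}
A&:=\Phi^*\Preg+\Psi^*\Pi=\Phi^*+V^*\Pi,\\
C&:=(1-\Phi\Psi^*)(Z\Preg-\lambda^{-1}\Pi)=:C_0+\lambda^{-1}C_{-1}.
\end{align*}
The second expression for $A$ shows $A\in B_{b,b}$ for $0\le b\le\tau$; this uses only that $\Pi$ is
bounded on $L^2$. The operators $C_0$ and $C_{-1}$ are bounded on $L^2$, and their values are supported
in $\overline U$. Since $\Psi^*$ maps the kernel of $M$ in $\Omega$ into that in $\R^N$, and $\Phi^*$ does
the same for the closures of the ranges,
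\begin{equation}\label{split}
\Pi_0A=\Psi^*\Pi,\qquad(1-\Pi_0)A=\Phi^*\Preg .
\end{equation}
Using $M\Phi\Psi^*=\Psi\Phi^*M$, then $\Preg+\Lambda\Pi=1$ and \eqref{split}, we find
\begin{align*}
(M-\lambda\Lambda)C&=(1-\Psi\Phi^*)\Preg+\Lambda(1-\Phi\Psi^*)\Pi-\lambda\Lambda C_0\\
&=1-\Psi A+V\Pi_0A-\lambda\Lambda C_0 .
\end{align*}
For any whole space operator $X$ we therefore have
\begin{equation}\label{D}
D[X]:=(\Psi+\lambda VX)A+(M-\lambda\Lambda)C=1+V(\lambda X+\Pi_0)A-\lambda\Lambda C_0 .
\end{equation}
If $MX$ is defined, then \eqref{int1} gives
\begin{equation}\label{param}
(M-\lambda\Lambda)(\Phi XA+C)=D[X]+\Psi\big((M-\lambda)X-1\big)A .
\end{equation}

\begin{lem}\label{formula}
For small $\omega\ne0$ and $f\in L^2_s$, problem \eqref{max} has exactly one solution, and
\begin{equation}\label{Lom}
\cL_\omega=(\Phi L_\omega A+C)\,D[L_\omega]^{-1},\qquad D[L_\omega]=1+O(\lambda)\text{ in }B_{s,s}.
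\end{equation}
\end{lem}

\begin{proof}
The estimate follows from \eqref{D} and Lemma \ref{free}, so $D[L_\omega]$ is inverted by a
geometric series. By \eqref{param}, the field $(\Phi L_\omega A+C)g$ with $g:=D[L_\omega]^{-1}f$
solves \eqref{max}. Outside $U$ it equals $L_\omega Ag$, so it lies in $L^2$ or radiates, as required.

For nonreal $\omega$, uniqueness follows from the skew-selfadjointness of $M$.
Let $\omega$ be real, i.e.\ $\bar\lambda=-\lambda$, and let $u$ be a radiating solution for $f=0$.
With $b:=1/2+\delta$ we have $u\in L^2_{-b}$ and $V^*u\in L^2_b$. By \eqref{int2} and (F2),
$\Psi^*u+\lambda L_\omega V^*u=0$. Take $X:=-L_\omega^*$, so that $\lambda X=(\lambda L_\omega)^*$.
For $g\in L^2_b$ the field $Cg$ has bounded support, and partial integration gives
$\skp{(M-\lambda\Lambda)Cg}u=0$. Hence
$$\skp{D[X]g}u=\skp{Ag}{\Psi^*u+\lambda L_\omega V^*u}=0 .$$
By \eqref{D} and Lemma \ref{free}, $D[X]=1+O(\lambda)$ in $B_{b,b}$. So $D[X]$ is onto, and $u=0$.
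\end{proof}

\subsection{Third step}

We replace $L_\omega$ in \eqref{Lom} by its standing wave part $G$. As $D[G]=1+O(\lambda)$ is a
polynomial in $\lambda$, we get for small $\lambda\ne0$ a convergent Laurent series in $B_{s,t}$,
$$\cN:=(\Phi GA+C)\,D[G]^{-1}=\sum_{j\ge-1}\lambda^j\cN_j .$$

\begin{lem}\label{neumann}
All $\cN_j$ take normalized values, $\cN_{-1}=-\Pi$, and $\cN_j=\cL_0\cL^j\Preg$ for $0\le j<J$.
\end{lem}

\begin{proof}
Outside $U$, the field $\cN_jf$ is a finite sum of fields $G_kg$ with $g\in L^2_s$.
It is normalized by Lemma \ref{free} (iii). By \eqref{split}, $\cN_{-1}=-\Phi\Pi_0A+C_{-1}=-\Pi$.
From \eqref{param} and Lemma \ref{free} (ii) we get
\begin{equation}\label{Neq}
(M-\lambda\Lambda)\cN=1+O(\lambda^{J+1}).
\end{equation}
Thus $M\cN_0=1-\Lambda\Pi=\Preg$ and $M\cN_{j+1}=\Lambda\cN_j$ for $0\le j<J$.
The last equation also shows that $\Lambda\cN_jf$ is regular.
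These are the conditions of Definition \ref{defL}.
\end{proof}

\subsection{Fourth step}

Let
$$W:=(\Phi-\lambda\cN V)P=\sum_{k\ge0}\lambda^kW_k\ :\ \mathfrak h\to L^2_t .$$
Each $W_k$ has finite rank, because the $P_k$ have.

\begin{lem}\label{grow}
Let $J\ge N$. Then $W_0,\dots,W_{m-1}$ are the operators of Definition \ref{defG}, and
$$T=\lambda W^\dagger VP+O(\lambda^m),\qquad W^\dagger D[G]=P^\dagger A+O(\lambda^m)\quad\text{on }L^2_s .$$
\end{lem}

\begin{proof}
We have $(M-\lambda)P=O(\lambda^{m+1})$. With \eqref{int1} and \eqref{Neq} this gives
\begin{equation}\label{Weq}
(M-\lambda\Lambda)W=O(\lambda^{m+1}).
\end{equation}
So $MW_k=\Lambda W_{k-1}$ for $k\le m$, and in particular $\Lambda W_ka$ is regular for $k<m$.
By Lemma \ref{neumann}, $W_ka-P_ka$ is normalized. This proves the first claim.

By \eqref{Weq} and partial integration,
\begin{equation}\label{kill}
W^\dagger(M-\lambda\Lambda)v=O(\lambda^{m+1})\,\|v\|_0\qquad\text{if }\operatorname{supp}v\subset\overline U .
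\end{equation}
This applies to $v=(\Phi-\eta)Pa$. The formula for $T$ follows, since by \eqref{int1}
$$(M-\lambda\Lambda)(\Phi-\eta)P=\lambda VP-\big([M,\eta]-\lambda\eta\hat\Lambda\big)P
+(\Psi-\eta)(M-\lambda)P .$$

Next we apply \eqref{kill} to $v=Cg$, which is of order $\lambda^{-1}$.
The definition of $D[G]$ and $(\lambda G)^\dagger=\lambda G$ yield
$$W^\dagger D[G]=\tilde P^\dagger A+O(\lambda^m),\qquad\tilde P:=(\Psi^*+\lambda GV^*)W .$$
By \eqref{int2}, \eqref{Weq} and Lemma \ref{free} (ii), $(M-\lambda)\tilde P=O(\lambda^{m+1})$.
So the coefficients $u_k$ of $(\tilde P-P)a$ satisfy $Mu_k=u_{k-1}$ for $k\le m$, where $u_{-1}=0$.
In particular they are regular for $k<m$. They are normalized, because $W_ka-P_ka$ and the values
of the $G_j$ are. Lemma \ref{uniq} for the whole space gives successively $u_0=\dots=u_{m-1}=0$,
i.e.\ $\tilde P=P+O(\lambda^m)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
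By \eqref{D}, $D[L_\omega]-D[G]=\lambda V(L_\omega-G)A$. The formulas for $\cL_\omega$ and $\cN$
and Lemma \ref{free} (i) therefore give, in $B_{s,t}$,
\begin{equation}\label{diff}
(\cL_\omega-\cN)\,D[L_\omega]=(\Phi-\lambda\cN V)(L_\omega-G)A=\kappa WP^\dagger A+O(\lambda^J).
\end{equation}
If $J<N$, then $\kappa=O(\lambda^J)$, and Lemma \ref{neumann} finishes the proof.
If $J\ge N$, then by Lemma \ref{grow}
\begin{align*}
W^\dagger D[L_\omega]&=W^\dagger D[G]+\kappa\lambda W^\dagger VPP^\dagger A+O(\lambda^{J+1})\\
&=(1+\kappa T)P^\dagger A+O(\lambda^m).
\end{align*}
We solve for $P^\dagger A$ and insert the result into \eqref{diff}. Since $\kappa\lambda^m=\gamma\lambda^J$,
$$\cL_\omega=\cN+\kappa\,W(1+\kappa T)^{-1}W^\dagger+O(\lambda^J).$$
By Lemma \ref{neumann} and \eqref{Gamma} this is the asserted expansion.
The range of $\Gamma_j$ lies in the sum of the ranges of $W_0,\dots,W_j$, which is finite dimensional.
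\end{proof}

\section{The correction operators in terms of tower forms}\label{tower}

In \cite{Pa08} the $\Gamma_j$ are defined by a recursion. We check that this recursion is
\eqref{Gamma} written in a basis. From \cite[Section 2]{Pa07} and \cite{Pa08} we take only the
description of the objects to be compared. Series are formal in a real variable $\lambda$,
and only the coefficients which enter $\Gamma_0,\dots,\Gamma_{J-N}$ are meant.

The eigenforms $S^q_{\sigma,i},T^q_{\sigma,i}$ of \cite{Pa07} form an orthonormal basis of the $q$-forms
on $S^{N-1}$. Let $y_\alpha$ run through the fields $(0,\theta\wedge S^q_{\sigma,i})$ and
$(T^q_{\sigma,i},0)$, and write $\sigma=\sigma_\alpha$ and $\nu=\sigma+N/2$. The components of $y_\alpha$ are
spherical harmonics of degree $\sigma+1$. The fields $y_\alpha,\tilde Sy_\alpha$ are orthonormal, and the
$a_\alpha:=(y_\alpha+\tilde Sy_\alpha)/\sqrt2$ form an orthonormal basis of $\mathfrak h$.

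Regarded as fields, the tower forms are chains $v_\alpha^{\pm,k}$ with $Mv_\alpha^{\pm,k}=v_\alpha^{\pm,k-1}$,
homogeneous of degree $k+\sigma$ and $k-\sigma-N$ respectively. On the unit sphere,
$v_\alpha^{\pm,k}$ for odd $k$ and $\tilde Sv_\alpha^{\pm,k}$ for even $k$ are real multiples of $y_\alpha$, and
$$v_\alpha^{+,2k+1}=-\frac{\Gamma(\nu)\,r^{2k+1+\sigma}}{2\cdot4^k\,k!\,\Gamma(k+1+\nu)}\,y_\alpha,
\qquad v_\alpha^{-,1}=-2\nu\,r^{-2\nu}v_\alpha^{+,1}.$$
Let $w_\alpha^k$ stand for the fields $\Lambda^{-1}E^{+,k}_{\sigma,i}$ and $\Lambda^{-1}H^{+,k}_{\sigma,i}$
of \cite{Pa08}. They form a chain of static solutions as in Definition \ref{defG}. Near infinity
$w^k_\alpha$ is the sum of $v_\alpha^{+,k}$, negative tower forms and a decaying remainder.
Put $v_\alpha=\sum\lambda^kv_\alpha^{+,k}$ and $w_\alpha=\sum\lambda^kw_\alpha^k$.

We apply $(1+\lambda^{-1}M)/\sqrt2$ to the Funk--Hecke formula
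$$\int_{S^{N-1}}\mathrm e^{\lambda\theta\cdot x}y_\alpha(\theta)\,d\theta
=2\pi^{N/2}\sum_{k\ge0}\frac{(\lambda r/2)^{2k+1+\sigma}}{k!\,\Gamma(k+1+\nu)}\,y_\alpha(x/r).$$
This gives $Pa_\alpha=c_\alpha\lambda^\sigma v_\alpha$ with $c_\alpha=-2^{1/2-\sigma}\pi^{N/2}/\Gamma(\nu)$,
and then $Wa_\alpha=c_\alpha\lambda^\sigma w_\alpha$ by Lemma \ref{uniq}. By the reflection formula for the
gamma function, the constants $\kappa_{k,\sigma}=(-1)^k\kappa_{0,\sigma}$ of \cite{Pa08} satisfy
$$-\kappa_{0,\sigma}=(-1)^{n+1+\sigma}\,2\pi\,4^{-\nu}\,\Gamma(\nu)^{-2}=(-1)^\sigma\gamma c_\alpha^2 .$$
If we write $W(1+\kappa T)^{-1}a_\alpha=c_\alpha\lambda^\sigma x_\alpha$, then \eqref{Gamma} becomes
\begin{align}
\sum_j\lambda^j\Gamma_jf&=-\sum_\alpha\kappa_{0,\sigma}\,\lambda^{2\sigma}\skp f{w_\alpha(-\lambda)}\,x_\alpha,\label{G1}\\
x_\beta&=w_\beta+\sum_\alpha\kappa_{0,\sigma}\,\lambda^{N-1+2\sigma}\,t_{\alpha\beta}\,x_\alpha,\label{G2}
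\end{align}
where $t_{\alpha\beta}:=\skp{(M-\lambda\Lambda)\eta v_\beta(\lambda)}{w_\alpha(-\lambda)}$.

To evaluate $t_{\alpha\beta}$, we insert a radial cut-off at distance $R$ and integrate by parts.
The coefficient of $\lambda^j$ is then the limit, as $R\to\infty$, of smooth averages over $R<\varrho<2R$ of
$$\sum_{k+\ell=j}(-1)^\ell\skp{\tilde Sv_\beta^{+,k}}{w_\alpha^\ell}_{L^2(|x|=\varrho)} .$$
Let $\xi^j_{\alpha\beta}$ be the coefficient of $v_\beta^{-,1}$ in $w_\alpha^j$, which is also that of
$v_\beta^{-,0}$ in $w_\alpha^{j-1}$. It is defined by expanding the $w^\ell_\alpha$ up to remainders in
$L^2_{s'-\ell-1}$ with $s'>j+\sigma_\beta+N/2$, and such remainders contribute $o(1)$ to the averages.
Each tower form contributes a multiple of a power of $R$. As the limit exists, it equals the constant term.
By orthogonality and homogeneity, this term comes only from the pairs $(v_\beta^{+,1},v_\beta^{-,0})$ and
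$(v_\beta^{+,0},v_\beta^{-,1})$. On the unit sphere, with $\nu=\sigma_\beta+N/2$, we have
$v_\beta^{-,1}=-2\nu v_\beta^{+,1}=y_\beta$ and $v_\beta^{-,0}=-2\nu(v_\beta^{+,0}+\tilde Sy_\beta)$, so that
$$\skp{\tilde Sv_\beta^{+,1}}{v_\beta^{-,0}}_{L^2(S^{N-1})}-\skp{\tilde Sv_\beta^{+,0}}{v_\beta^{-,1}}_{L^2(S^{N-1})}=1 .$$
Hence $t_{\alpha\beta}=-\sum_{j\ge1}(-\lambda)^j\,\overline{\xi^j_{\alpha\beta}}$.

With $k=j+2\sigma-1$, equation \eqref{G2} is now the recursion for the forms $X^\ell,Y^\ell$ in
\cite[Remark 3.7]{Pa08}. (The conjugation is not displayed in that remark, but it is contained in the scalar
products which define the recursion.) In \eqref{G1}, the terms with $w_\alpha^0$ give the operators
$\tilde\Gamma_j$ and the other terms give $\hat\Gamma_{j-1}$ of \cite[Definitions 3.4 and 3.12]{Pa08}.
Their sum is the operator called $\Gamma_j$ there.

\end{document}
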